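# A short Lyapunov proof of invasion and fixation for competition-induced dormancy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blath and Tóbiás determined the probability that a mutant capable of competition-induced dormancy replaces a faster-reproducing resident, and the time this takes. We reprove their three main theorems at full strength. A linear change of variables removes competition from the seed-bank equation and reveals an explicit global Lyapunov function. The rest of the proof uses only elementary martingale inequalities and one coupling on a bounded time interval.

## 1. The theorem

Fix $\lambda_1>\lambda_2>\mu>0$, $\alpha,\sigma>0$, $\kappa\ge0$ and $p\in(0,1)$. For $K>0$, let the Markov chain $(X,A,D)$ count residents, active mutants and dormant mutants. Write
$$N=(x,a,d)=(X,A,D)/K,\qquad u=\alpha(x+a).$$
The transitions are as follows.

| Jump of $(X,A,D)$ | Rate |
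|---|---|
| $(1,0,0)$ | $\lambda_1X$ |
| $(-1,0,0)$ | $(\mu+u)X$ |
| $(0,1,0)$ | $\lambda_2A$ |
| $(0,-1,0)$ | $(\mu+(1-p)u)A$ |
| $(0,-1,1)$ | $puA$ |
| $(0,0,-1)$ | $\kappa\mu D$ |
| $(0,1,-1)$ | $\sigma D$ |

Put
$$\rho=\kappa\mu+\sigma,\quad \bar x=\frac{\lambda_1-\mu}{\alpha},\quad \bar a=\frac{(\lambda_2-\mu)\rho}{\alpha(\rho-p\sigma)},\quad \bar d=\frac{p\alpha\bar a^2}{\rho},\quad \delta=\mu+\alpha\bar a-\lambda_1,$$
and let $e_1=(\bar x,0,0)$ and $e_2=(0,\bar a,\bar d)$. The *invasion condition* is
$$\lambda_1-\lambda_2<p(\lambda_1-\mu)\sigma/\rho.\tag{I}$$
It is equivalent to $\delta>0$, and also to $\det J<0$, where
$$J=\begin{pmatrix}\lambda_2-\lambda_1&p(\lambda_1-\mu)\\ \sigma&-\rho\end{pmatrix}.$$
Under (I), the largest eigenvalue $\lambda$ of $J$ is therefore positive.

Let $Z$ be the two-type branching process, started at $(1,0)$, that makes the five mutant transitions with $u$ frozen at $\lambda_1-\mu$. Let $q$ be its extinction probability. Neither $N$ nor $Z$ explodes, since per capita birth rates are bounded.

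For $0<\beta<\min\{\bar a,\bar d\}$, define
$$T_{\rm ext}=\inf\{t:A_t+D_t=0\},\qquad T_{\rm fix}=\inf\{t:x_t=0,\ |a_t-\bar a|\le\beta,\ |d_t-\bar d|\le\beta\}.$$

**Theorem** ([1, Theorems 2.1–2.3]). *Assume (I), $(A_0,D_0)=(1,0)$, and $x_0\to\bar x$ in probability. Then, as $K\to\infty$:*

1. *$\mathbb P(T_{\rm fix}<T_{\rm ext})\to1-q$.*
2. *On $\{T_{\rm fix}<T_{\rm ext}\}$, $\ T_{\rm fix}/\log K\to 1/\lambda+1/\delta$ in probability.*
3. *On $\{T_{\rm ext}<T_{\rm fix}\}$, $\ T_{\rm ext}/\log K\to0$ and $N_{T_{\rm ext}}\to e_1$ in probability.*

## 2. Previous work and what is new

The theorem is due to Blath and Tóbiás [1]. Their proof follows Champagnat's three-phase picture of an invasion [2], as developed by Coron et al. [3, 4]. The later extensions I know [5, 6] treat richer models and also rest on comparisons with auxiliary processes. Barbour et al. [7] give sharp general results on the initial phase, but these do not settle where the population goes afterwards. The proof in [1] is the simplest I know. I could not search the literature, so this comparison and the attributions are from memory.

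**The main new observation** is that competition leaves $pA+D$ unchanged on average. In the coordinates $(x,a,pa+d)$, the drift has a strict global Lyapunov function. In [1], convergence of the three-dimensional limiting ODE is obtained only from a special region, and the random active-to-dormant ratio must be shown to enter that region. Both tasks now disappear. The probabilistic part is also shortened.

| Ingredients of [1] | Replacement |
|---|---|
| Linearisation, Bendixson's criterion, an invariant region, the Kesten–Stigum theorem, semimartingale analysis of the type proportions | One identity (Lemma 1) |
| Freidlin–Wentzell exit estimates and the fluid limit theorem | Doob's inequality (Lemma 2) |
| Four pairs of sandwiching processes, growth and extinction-time asymptotics for branching processes | Two supermartingales (Lemma 3) and one bounded-time coupling |

The tools themselves are classical. Lyapunov functions built from $y-1-\log y$ go back to Volterra; see Goh [8], Hsu [9] and Korobeinikov [10]. Lemma 2 is the usual estimate behind fluid limits (cf. [11]), and early branching couplings are standard for epidemics (cf. [12]).

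No result from these papers is used. We need only basic Markov chain theory, Dynkin's formula, Doob's $L^2$ inequality, and the maximal inequality
$$\mathbb P\Big(\sup_tS_t>RS_0\Big)\le1/R$$
for a nonnegative right-continuous supermartingale $S$ with constant $S_0>0$.

## 3. Three lemmas

The chain $(X,A,D)$ depends on $(K,\alpha)$ only through $K/\alpha$. Replacing $(K,\alpha)$ by $(K/\alpha,1)$ multiplies $N,e_1,e_2,\beta$ by $\alpha$, preserves $q,\lambda,\delta$, and shifts $\log K$ by a constant. **We therefore take $\alpha=1$.** Then $u=x+a$ and $\delta=\bar a-\bar x$.

We write $\mathcal L$ for the generator, $|\cdot|$ for the $\ell^1$ norm, and "whp" for "with probability tending to 1 as $K\to\infty$". With $r=\lambda_2-\mu$, the drift of $N$ is the vector field
$$\dot x=x(\bar x-u),\qquad \dot a=a(r-u)+\sigma d,\qquad \dot d=pua-\rho d,\tag{1}$$
which vanishes at $e_2$. For a function $f$ of the state, $\dot f$ denotes its derivative along this field.

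### The Lyapunov function

Let $\Omega=\{x\ge0,\ a>0,\ d\ge0\}$ and $k=\rho-p\sigma>0$. Put
$$m=pa+d,\qquad \bar m=p\bar a+\bar d,\qquad \hat a=a/\bar a,\qquad \hat m=m/\bar m.$$
With $h(y)=y-1-\log y$, define
$$V=x+\bar a\,h(\hat a)+\frac{\sigma\bar m}{k}\,h(\hat m).$$
This function is smooth near $\Omega$. On $\Omega$ it is nonnegative, vanishes only at $e_2$, and has compact sublevel sets.

**Lemma 1.** *On $\Omega$,*
$$\dot V=-\delta x-(u-\bar a)^2-\sigma\bar m\,\frac{(\hat m-\hat a)^2}{\hat a\,\hat m}.$$
*In particular, $\dot V<0$ on $\Omega\setminus\{e_2\}$.*

*Proof.* By (1),
$$\dot a=a(r-p\sigma-u)+\sigma m,\qquad \dot m=p(r+k)a-km.$$
Both vanish at $e_2$, so $r-p\sigma=\bar a-\sigma\bar m/\bar a$ and $p(r+k)=k\bar m/\bar a$. Hence
$$\dot a=a(\bar a-u)+\sigma\bar m(\hat m-\hat a),\qquad \dot m=-k\bar m(\hat m-\hat a).$$
Also $\dot x=-\delta x+x(\bar a-u)$. Therefore
$$\begin{aligned}\dot V&=\dot x+\Big(1-\frac1{\hat a}\Big)\dot a+\frac\sigma k\Big(1-\frac1{\hat m}\Big)\dot m\\&=-\delta x+(x+a-\bar a)(\bar a-u)+\sigma\bar m(\hat m-\hat a)\Big(\frac1{\hat m}-\frac1{\hat a}\Big),\end{aligned}$$
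which is the stated identity. Its three terms all vanish only if $x=0$, $a=\bar a$ and $m=\bar m$. ∎

### Macroscopic noise is negligible

For a set $G$, let $\tau_G=\inf\{t:N_t\notin G\}$.

**Lemma 2.** *Let $G\subset[0,\infty)^3$ be compact, let $f$ have a Lipschitz gradient near $G$, and let $\zeta>0$. Then whp, uniformly over starting states in $G$,*
$$\Big|f(N_{t'})-f(N_t)-\int_t^{t'}\dot f(N_s)\,\mathrm ds\Big|\le\zeta\qquad\text{for all }0\le t\le t'\le\tau_G\wedge\sqrt K.$$

*Proof.* In $G$, the jumps of $N$ have size $O(1/K)$ and total rate $O(K)$. So Taylor's formula gives $\mathcal Lf=\dot f+O(1/K)$ on $G$, and the martingale
$$M_t=f(N_{t\wedge\tau_G})-f(N_0)-\int_0^{t\wedge\tau_G}\mathcal Lf(N_s)\,\mathrm ds$$
satisfies $\mathbb EM_t^2=O(t/K)$. Up to time $\sqrt K$, the integrated Taylor error is $O(K^{-1/2})$. By Doob's inequality, so is $\mathbb E\sup_{t\le\sqrt K}M_t^2$. ∎

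### One estimate for both growth and decay

The right eigenvector of $J$ for $\lambda$ is $(1,v)^{\mathsf T}$, where $v=\sigma/(\rho+\lambda)\in(0,1)$. Put $W=A+vD$. The eigenvector equations read $r-(1-pv)\bar x=\lambda$ and $\sigma-\rho v=\lambda v$. Together with (1), they give
$$\mathcal LW=\lambda W-(1-pv)(u-\bar x)A,\qquad \mathcal LX=-\delta X-(u-\bar a)X.\tag{2}$$

**Lemma 3.** *Let $(Y,\gamma,u_*)$ be either $(W,\lambda,\bar x)$ or $(X,-\delta,\bar a)$, and let $\eta>0$. There is $L>1$, independent of $K$, with the following property. Put*
$$\theta=\inf\{t:|u_t-u_*|>\eta\},\qquad \theta'=\inf\{t:Y_t<L\}.$$
*For any starting state with $Y_0>0$ and any $R>1$, each of the following holds with probability at least $1-1/R$:*
$$Y_t\le R\,Y_0\,e^{(\gamma+\eta)t}\quad\text{for all finite }t\le\theta,\tag{3}$$
$$Y_t\ge R^{-1}Y_0\,e^{(\gamma-2\eta)t}\quad\text{for all finite }t\le\theta\wedge\theta'.\tag{4}$$

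*Proof.* Before $\theta$, (2) gives $|\mathcal LY-\gamma Y|\le\eta Y$. Also, $Y$ makes jumps $\Delta$ with $|\Delta|\le1$ at total rate at most $CY$, with $C$ independent of $K$. Set $L=1+C/\eta$. From
$$\frac1{Y+\Delta}-\frac1Y=-\frac{\Delta}{Y^2}+\frac{\Delta^2}{Y^2(Y+\Delta)}$$
we obtain, before $\theta\wedge\theta'$,
$$\mathcal L\frac1Y\le-\frac{\gamma-\eta}{Y}+\frac{C}{Y(Y-1)}\le-\frac{\gamma-2\eta}{Y}.$$
Thus $e^{-(\gamma+\eta)t}Y_t$ stopped at $\theta$, and $e^{(\gamma-2\eta)t}/Y_t$ stopped at $\theta\wedge\theta'$, are nonnegative supermartingales. Apply the maximal inequality to each. ∎

## 4. Proof of the theorem

It suffices to show that, for every $\xi>0$,
$$\liminf_{K\to\infty}\mathbb P\big(T_{\rm ext}<T_{\rm fix},\ T_{\rm ext}\le\xi\log K,\ |N_{T_{\rm ext}}-e_1|\le\xi\big)\ge q,\tag{F}$$
$$\liminf_{K\to\infty}\mathbb P\Big(T_{\rm fix}<T_{\rm ext},\ \Big|\frac{T_{\rm fix}}{\log K}-\frac1\lambda-\frac1\delta\Big|\le\xi\Big)\ge1-q.\tag{S}$$
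Indeed, the two events are disjoint. So their probabilities then converge to $q$ and $1-q$, and whp one of them occurs. This gives all three assertions.

Below, $\varepsilon>0$ is always so small that $\varepsilon<\min\{1,\bar x/3,\lambda/7\}$ and $(\bar x+3\varepsilon)\varepsilon\le\rho$. Let $\tau=\tau_\varepsilon$ be the exit time of $N$ from the box
$$B_\varepsilon=[\bar x-2\varepsilon,\bar x+2\varepsilon]\times[0,\varepsilon]\times[0,2].$$
In this box $|u-\bar x|\le3\varepsilon$, and whp $N_0\in B_\varepsilon$.

### Step 1. Exit from the box requires many active mutants

We claim that
$$\mathbb P(\tau\le\sqrt K,\ a_\tau\le\varepsilon)\to0.\tag{5}$$
Let
$$f=\operatorname{dist}(x,[\bar x-\varepsilon,\bar x])^2+\operatorname{dist}(d,(-\infty,1])^2.$$
In $B_\varepsilon$, (1) shows that $\dot x\le0$ when $x>\bar x$, that $\dot x\ge0$ when $x<\bar x-\varepsilon$, and that $\dot d\le0$ when $d>1$. So $\dot f\le0$ on $B_\varepsilon$.

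Since $f(N_0)\to0$ in probability, Lemma 2 gives $f(N_{\tau\wedge\sqrt K})<\varepsilon^2$ whp. Every state outside $B_\varepsilon$ with $a\le\varepsilon$ has $f>\varepsilon^2$, so (5) follows.

### Step 2. Bounded times, and the proof of (F)

Couple $(A,D)$ with $Z$ as follows. While they agree, each mutant transition is made jointly at the smaller of its two rates, and by the faster process alone at the excess rate. After the first disagreement, at time $\chi$, the processes run independently. Disagreement occurs at rate $A|u-\bar x|$.

Fix $T,M<\infty$ and consider the event $E=\{\sup_{t\le T}|Z_t|\le M\}$. The rate of disagreement is at most $3\varepsilon M$ as long as $N\in B_\varepsilon$ and $|Z|\le M$. Hence
$$\mathbb P(E,\ \chi\le T\wedge\tau)\le3\varepsilon MT.$$
On $E\cap\{\tau\le T,\ \tau<\chi\}$ we have $a_\tau\le M/K$, so this event has probability $o(1)$ by (5). Therefore
$$\limsup_{K\to\infty}\mathbb P(\chi\wedge\tau_\varepsilon\le T)\le\mathbb P(E^c)+3\varepsilon MT.$$
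The left side can only increase when $\varepsilon$ decreases, because the boxes are nested. Letting $\varepsilon\to0$ and then $M\to\infty$ shows that it is zero for every $\varepsilon$. Thus, for all fixed $T$ and $\varepsilon$,
$$\text{whp,}\qquad \tau>T\quad\text{and}\quad(A_t,D_t)=Z_t\ \text{ for all }t\le T.\tag{6}$$

If the event in (6) occurs and $Z_T=(0,0)$, then $T_{\rm ext}\le T<T_{\rm fix}$ and $|N_{T_{\rm ext}}-e_1|\le2\varepsilon$. Take $2\varepsilon\le\xi$. Since $\mathbb P(Z_T=(0,0))\to q$ as $T\to\infty$, (F) follows.

### Step 3. Growth of the mutants

Let $Q=[\bar x-3\varepsilon,\bar x+3\varepsilon]\times[\varepsilon,2\varepsilon]\times[0,3]$. We claim that
$$\liminf_{K\to\infty}\mathbb P\Big(\frac1{\lambda+7\varepsilon}\le\frac{\tau}{\log K}\le\frac1{\lambda-7\varepsilon},\ \ N_\tau\in Q\Big)\ge1-q.\tag{7}$$

Take $L$ from Lemma 3 with $Y=W$ and $\eta=3\varepsilon$, and fix $R>1$. For $Z$, the state $(0,0)$ is absorbing and accessible from every state. All other states are therefore transient, and $|Z_t|\to\infty$ almost surely on survival. By (6), we can thus fix $T$ such that
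$$\mathbb P(\tau>T,\ W_T\ge RL)\ge1-q-1/R-o(1).$$

Apply (3) from time $0$, where $W_0=1$, and apply (4) from time $T$. With probability at least $1-q-3/R-o(1)$, we have $\tau>T$ and
$$Le^{(\lambda-6\varepsilon)(t-T)}\le W_t\le Re^{(\lambda+3\varepsilon)t}\qquad\text{for all finite }t\in[T,\tau].\tag{8}$$
The restriction $t\le\theta'$ has been dropped because the lower bound, valid up to and including $\theta'$, itself prevents $W$ from falling below $L$.

Since $W\le3K$ in $B_\varepsilon$, the lower bound in (8) gives
$$\tau\le T+\frac{\log(3K)}{\lambda-6\varepsilon}.$$
For large $K$ this is less than $\sqrt K$. By (5), after discarding an event of probability $o(1)$, we have $a_\tau>\varepsilon$. Then $N_\tau\in Q$, because jumps have size $O(1/K)$. Also $W_\tau\ge\varepsilon K$, so the upper bound in (8) gives
$$\tau\ge\frac{\log(\varepsilon K/R)}{\lambda+3\varepsilon}.$$
Letting $K\to\infty$ and then $R\to\infty$ proves (7).

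### Step 4. Attraction to the mutant equilibrium

In Steps 4 and 5, the chain starts in $Q$, and all estimates are uniform over the starting state. Note that $Q$ is a compact subset of $\Omega\cap\{x>0\}$.

Fix $0<\eta<\min\{1,\beta,\delta\}$. We claim that there are constants $T,x_->0$ such that whp
$$|N_t-e_2|\le\eta\ \text{ for all }t\in[T,\sqrt K],\qquad\text{and}\qquad x_T\ge x_-.\tag{9}$$

Let $b=1+\max_QV$ and $G=\{n\in\Omega:V(n)\le b\}$. By compactness and Lemma 1, we can choose $\zeta\in(0,1)$ and then $c>0$ such that, in $\Omega$,
$$V\le2\zeta\ \Longrightarrow\ |n-e_2|\le\eta,\qquad\qquad \zeta\le V\le b\ \Longrightarrow\ \dot V\le-c.$$
Put $T=b/c$. For large $K$, the event in Lemma 2 for $(G,V,\zeta)$ has three consequences.

- We have $V(N_t)\le V(N_0)+\zeta<b$ for $t\le\tau_G\wedge\sqrt K$. Hence $\tau_G>\sqrt K$.
- We have $V(N_{t_0})\le\zeta$ for some $t_0\le T$. Otherwise $V(N_T)\le V(N_0)+\zeta-cT<0$.
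- Consequently, $V(N_t)\le2\zeta$ for all $t\in[t_0,\sqrt K]$.

This proves the first part of (9).

For the second part, put $U=\max_Gu$ and $x_-=e^{-UT-2}\min_Qx$. Apply Lemma 2 to $f=\log x$ on $G'=G\cap\{x\ge x_-\}$, where $\dot f=\bar x-u\ge-U$. Whp,
$$x_t\ge x_0e^{-UT-1}>x_-\qquad\text{for }t\le T\wedge\tau_{G'}.$$
Since $\tau_G>T$, this forces $\tau_{G'}>T$, and (9) follows.

### Step 5. Extinction of the residents

On the event (9), we have $x_-K\le X_T\le K$, and $|u_t-\bar a|\le\eta$ throughout $[T,\sqrt K]$. Apply Lemma 3 from time $T$, with $Y=X$, $R=\log K$ and the corresponding constant $L$.

Let $T_{\rm res}$ be the extinction time of $X$. By (3), $X$ is zero once its upper bound is below $1$. By (4), $X$ cannot fall below $L$ before its lower bound does. Both of these times are $O(\log K)$, well before $\sqrt K$. So whp
$$\frac{\log\big(x_-K/(L\log K)\big)}{\delta+2\eta}\le T_{\rm res}-T\le\frac{\log(K\log K)}{\delta-\eta}.$$

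By (9), $|N_{T_{\rm res}}-e_2|\le\eta<\beta$. Thus $T_{\rm fix}=T_{\rm res}$, and mutants are alive at that time. Mutant extinction is permanent, so $T_{\rm fix}<T_{\rm ext}$. As $\eta$ was arbitrarily small, we conclude that, uniformly over starting states in $Q$,
$$T_{\rm fix}<T_{\rm ext}\ \text{ whp},\qquad T_{\rm fix}/\log K\to1/\delta\ \text{ in probability}.\tag{10}$$

### Conclusion

Return to the original initial condition. On the event in (7), both residents and mutants are alive at time $\tau$, so $\tau<T_{\rm fix}\wedge T_{\rm ext}$. Choose $\varepsilon$ so that both numbers $1/(\lambda\pm7\varepsilon)$ lie within $\xi/2$ of $1/\lambda$. The strong Markov property at $\tau$, together with (7) and (10), gives (S). The theorem is proved. ∎

## 5. Two complements

**The value of $q$, and necessity of (I).** Follow an active individual of $Z$ through its dormant periods, each of which it survives with probability $\sigma/\rho$. Eventually it either splits into two active individuals or dies, with odds
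$$\lambda_2\ :\ \mu+(\lambda_1-\mu)(1-p\sigma/\rho).$$
The extinction probability of this binary Galton–Watson tree is
$$q=\min\Big\{1,\ \frac{\lambda_1-p(\lambda_1-\mu)\sigma/\rho}{\lambda_2}\Big\}.$$
So $q<1$ exactly when (I) holds. Steps 1 and 2 use neither (I) nor the restriction $\varepsilon<\lambda/7$. Hence if (I) fails, including the case of equality, (F) holds with $q=1$ and the fixation probability tends to zero.

**Global stability.** A nonnegative solution of (1) with $a+d>0$ initially lies in $\Omega$ at all positive times. Under (I), Lemma 1 and the compactness of the sublevel sets of $V$ show that it converges to $e_2$. This removes the restriction on initial proportions in the ODE result of [1].

## References

1. J. Blath, A. Tóbiás, Invasion and fixation of microbial dormancy traits under competitive pressure, *Stochastic Process. Appl.* 130 (2020).
2. N. Champagnat, A microscopic interpretation for adaptive dynamics trait substitution sequence models, *Stochastic Process. Appl.* 116 (2006).
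3. C. Coron, M. Costa, H. Leman, C. Smadi, A stochastic model for speciation by mating preferences, *J. Math. Biol.* 76 (2018).
4. C. Coron, M. Costa, F. Laroche, H. Leman, C. Smadi, Emergence of homogamy in a two-loci stochastic population model, *ALEA* 18 (2021).
5. J. Blath, A. Tóbiás, The interplay of dormancy and transfer in bacterial populations: invasion, fixation and coexistence regimes, *Theor. Popul. Biol.* 139 (2021).
6. J. Blath, T. Paul, A. Tóbiás, A stochastic adaptive dynamics model for bacterial populations with mutation, dormancy and transfer, *ALEA* 20 (2023).
7. A. D. Barbour, K. Hamza, H. Kaspi, F. C. Klebaner, Escape from the boundary in Markov population processes, *Adv. Appl. Probab.* 47 (2015).
8. B. S. Goh, Global stability in many-species systems, *Amer. Natur.* 111 (1977).
9. S. B. Hsu, Limiting behavior for competing species, *SIAM J. Appl. Math.* 34 (1978).
10. A. Korobeinikov, Global properties of basic virus dynamics models, *Bull. Math. Biol.* 66 (2004).
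11. R. W. R. Darling, J. R. Norris, Differential equation approximations for Markov chains, *Probab. Surv.* 5 (2008).
12. F. Ball, P. Donnelly, Strong approximations for epidemic models, *Stochastic Process. Appl.* 55 (1995).
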